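\documentclass{amsart}
\usepackage{amssymb}

\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}
\newcommand\Gr{\mathfrak G}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{question}[thm]{Question}

\begin{document}
\title{Self-similar powers of groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We determine when the restricted direct power $G^{(\omega)}$ is
  self-similar, for $G$ in a class of finitely generated groups that
  includes the linear and the hyperbolic ones. The criterion involves
  only a finite power of $G$. If $G$ is linear with connected Zariski
  closure, it holds exactly when $G$ is abelian; this answers
  negatively a question of Bartholdi and Sidki. We also show that
  $A^{(\omega)}$ is self-similar for every self-similar abelian group
  $A$ of cardinality less than the continuum, and that
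  $\Z_p^{(\omega)}$ and $\Z^\omega$ are not self-similar.
\end{abstract}
\maketitle

\section{Introduction}
A group is \emph{self-similar of degree $m$} if it has a faithful,
state-closed action on the $m$-regular rooted tree that is transitive
on the first level. Equivalently, it has a core-free virtual
endomorphism of index $m$; see~\S\ref{ss:ssg}. Examples include the
free group $F$ of rank three~\cite{vorobets}, the integral Heisenberg
group~\cite{berlatto-sidki} and the $p$-adic integers $\Z_p$. The
group $\Z\wr\Z$ is not self-similar~\cite{dantas-sidki}.

Finite direct products of self-similar groups are self-similar. Write
$G^{(\omega)}$ for the group of finitely supported sequences in
$G$. Bartholdi and Sidki asked:
\begin{question}[\cite{bartholdi-sidki}]\label{question:main}
  Does self-similarity pass from $G$ to $G^{(\omega)}$?
\end{question}
Their main theorem states that $\Z^{(\omega)}$ is self-similar of
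degree $2$, though never with a finite-state action. They left open
the cases of $\Z_2^{(\omega)}$ and of the unrestricted product
$\Z^\omega$. Extending~\cite[Theorem~2]{dantas-sidki}, they also
showed that an extension $G^{(\omega)}\rtimes C_2$ is self-similar if
$G$ is. Dantas, Santos and Sidki later proved that the answer is
positive if transitivity is dropped from the
definition~\cite[Theorem~B]{dss}; see also~\cite{dss:abelian}.

We show that the answer to Question~\ref{question:main} is negative,
and identify the condition that governs it. A \emph{fold} of $G$ is a
homomorphism
\[\Phi\colon L\to G^n\times1\le G^{n+1},\]
for some $n\ge0$ and some subgroup $L$ of finite index in
$G^{n+1}$. It is \emph{weakly core-free} if the derived subgroup $L'$
contains no non-trivial $\Phi$-invariant normal subgroup of
$G^{n+1}$. We call $G$ \emph{narrow} if it has no infinite family of
pairwise commuting non-abelian subgroups. Linear groups and hyperbolic
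groups are narrow, see~\S\ref{ss:nofold}.

\begin{thm}\label{thm:main}
  Let $G$ be a finitely generated group. If $G$ has a weakly core-free
  fold, then $G^{(\omega)}$ is self-similar. Conversely, if $G$ is
  narrow and $G^{(\omega)}$ is self-similar, then $G$ has a weakly
  core-free fold.
\end{thm}

For several familiar classes the criterion can be evaluated
completely.
\begin{thm}\label{thm:classes}
  Let $G$ be a finitely generated group.
  \begin{enumerate}
  \item If $G$ is virtually abelian, then $G^{(\omega)}$ is self-similar.
  \item If $G$ is linear over a field, with connected Zariski closure,
    then $G^{(\omega)}$ is self-similar if and only if $G$ is abelian.
  \item If $G$ is nilpotent, then $G^{(\omega)}$ is self-similar if and
    only if $G'$ is finite.
  \item If $G$ is hyperbolic, then $G^{(\omega)}$ is self-similar if
    and only if $G$ is virtually cyclic (possibly finite).
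  \end{enumerate}
\end{thm}
Thus $F$ and the Heisenberg group are counterexamples to
Question~\ref{question:main}. On the other hand, we show
in~\S\ref{ss:handsel} that the answer is positive for regular branch
groups, and for $G\wr C_2$ with $G$ self-similar. It therefore differs
for $F\wr C_2$ and for its subgroup $F\times F$ of index two.

For abelian groups no finite generation is needed. The next result
extends the existence and finite-state statements of Bartholdi and
Sidki, and settles the two cases they left open.
\begin{thm}\label{thm:abelian}
  Let $A$ be an abelian group.
  \begin{enumerate}
  \item If $A$ is self-similar of degree $m$ and $\#A<2^{\aleph_0}$,
    then $A^{(\omega)}$ is self-similar of degree $m$.
  \item The groups $\Z_p^{(\omega)}$ and $\Z^\omega$ are not
    self-similar. In particular, the bound on $\#A$ in~(1) is optimal.
  \item $A^{(\omega)}$ has a faithful finite-state self-similar action
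    if and only if $A$ is countable and of finite exponent.
  \end{enumerate}
\end{thm}

Finally, in~\S\ref{ss:yapa} we show that the second part of
Theorem~\ref{thm:main} is false without narrowness, even for
self-similar $G$. We have no criterion for arbitrary groups. Such a
criterion would have to be of a different nature: only countably many
finitely generated groups have a weakly core-free fold, while
$G^{(\omega)}$ is self-similar for uncountably many.

\section{Self-similar groups and folds}\label{ss:ssg}
We write maps on the left, and put $a^g=g^{-1}ag$ and
$[a,g]=a^{-1}a^g$. A \emph{virtual endomorphism} of $G$ is a
homomorphism $f\colon H\to G$ defined on a subgroup of finite index;
it need not be surjective. Its \emph{index} is $[G:H]$. We call
$K\le H$ \emph{$f$-stable} if $K\triangleleft G$ and $f(K)\le K$. The
largest $f$-stable subgroup is the \emph{core}, and $f$ is
\emph{core-free} if the core is trivial. A group is self-similar of
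degree $m$ if and only if it has a core-free virtual endomorphism of
index $m$~\cite[Theorem~3.1]{nekrashevych-sidki}.

We call $f$ \emph{weakly core-free} if $H'$ contains no non-trivial
$f$-stable subgroup. For folds, viewed as virtual endomorphisms of
$G^{n+1}$, this is the definition given above. Being core-free and
being weakly core-free are both preserved by restriction to a subgroup
of finite index, and by finite direct products.

Let $T$ be a right transversal of $H$, and let $\overline g\in T$
represent $Hg$. The \emph{states} of $g$ are its images under
compositions of the maps $g\mapsto f(tg\,\overline{tg}^{\,-1})$,
$t\in T$. The action defined by $f$ and $T$ is \emph{finite-state} if
each element has finitely many states.

The use of a fold is that it leaves a coordinate vacant, into which
the terms of a sequence can be fed one at a time. Given a fold
$\Phi\colon L\to G^{n+1}$, write $\dot G=G^{n+1}\times G^{(\omega)}$,
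which is isomorphic to $G^{(\omega)}$. We call the two factors the
\emph{head} and the \emph{tail}. Define
$\dot\Phi\colon L\times G^{(\omega)}\to\dot G$ by
\[\dot\Phi(x;g_0,g_1,\dots)=\big(\Phi(x)\cdot(1,\dots,1,g_0);g_1,g_2,\dots\big).\]

\begin{lem}\label{lem:shift}
  Every non-trivial $\dot\Phi$-stable subgroup meets the head in a
  non-trivial $\Phi$-stable subgroup. In particular, if $G$ has a
  core-free fold, then $G^{(\omega)}$ is self-similar.
\end{lem}
\begin{proof}
  If $a$ has non-trivial tail, then $\dot\Phi(a)$ is non-trivial and
  has a shorter tail. On the head, $\dot\Phi$ coincides with $\Phi$.
\end{proof}

\section{Handsel}\label{ss:handsel}
We begin with two families of core-free folds. They use conjugation to
choose between two coordinates, an idea taken
from~\cite[Theorem~2]{dantas-sidki} and~\cite[\S3]{bartholdi-sidki}.

A self-similar group $G$ acting on the tree $X^*$, with $\#X\ge2$, is
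\emph{regular branch} if it is transitive on each level and has a
finite-index subgroup $K$ containing $K^X$. Here $K^X$ acts
independently on the subtrees at the first level. We write $g|_v$ for
the state of $g$ at the vertex $v$.

\begin{prop}\label{prop:branch}
  Regular branch groups have core-free folds, and so do the groups
  $G\wr C_2$ with $G$ self-similar. Their countable restricted powers
  are therefore self-similar.
\end{prop}
\begin{proof}
  Let $G$ be regular branch over $K$, and let $x\ne y$ be
  letters. Consider the pairs $(g,h)\in G\times K$ such that $g$ fixes
  $xx$ and $g|_{xx}\in K$. Put $\Phi(g,h)=(k,1)$, where $k\in K^X$ has
  entry $g|_{xx}$ at $x$, entry $h$ at $y$, and is trivial
  elsewhere. Let $C$ be the first projection of the core. It is normal
  and fixes $xx$, so it fixes the second level. Suppose that $C$ fixes
  level $t\ge2$. For $(g,h)$ in the core we have $k\in C$, so
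  $g|_{xx}$ fixes level $t-1$. By normality, $C$ then fixes level
  $t+1$. Hence $C=1$, and then $k=1$ forces $h=1$.

  Now let $f\colon H\to G$ be core-free. On the subgroup
  $(H\times G)\times(G\times G)$ of $(G\wr C_2)^2$ put
  \[\Phi\big((g_1,g_2),(h_1,h_2)\big)=\big((f(g_1),h_1),1\big).\]
  The entries $g_1$ of elements of the core form an $f$-stable
  subgroup, so they are trivial. The entries $g_2$ are then trivial by
  normality, the $h_1$ by invariance, and the $h_2$ by normality.
\end{proof}

\section{Proof of the first part of Theorem~\ref{thm:main}, existence of an action}

If $\Phi$ is only weakly core-free, then $\dot\Phi$ may have a
core. We remove it by two corrections. The first takes care of
homomorphisms to $\Q$ that are moved by conjugation, and the second
takes care of the centre. The second needs the following variant of
the transcendental $p$-adic construction
of~\cite[\S4]{bartholdi-sidki}.

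\begin{lem}\label{lem:padic}
  Let $A$ be free abelian with basis $e_0,e_1,\dots$, let $\sigma$ be
  an endomorphism with $\sigma(e_j)\in\langle e_0,\dots,e_j\rangle$
  for all $j$, and let $q\ge1$. Then there is a virtual endomorphism
  $\tau$ of $A$ such that $\sigma+q\tau$ is core-free.
\end{lem}
\begin{proof}
  Choose a prime $p\nmid q$ and a transcendental
  $\eta\in p\Z_p^\times$. Let $B\le A$ have basis $b_0=pe_0$ and
  $b_j=e_j$ for $j\ge1$. Define $\xi\colon A\to\Z_p$ recursively by
  \[\xi(e_0)=1,\qquad
    \xi(e_{j+1})=\frac1q\Big(\frac{\xi(b_j)}\eta-\xi(\sigma b_j)\Big)-\alpha_j,\]
  with $\alpha_j\in\Z$ chosen so that $\xi(e_{j+1})\in p\Z_p$. This is
  possible because $\xi(b_j)\in p\Z_p$. Each $\xi(e_j)$ is a rational
  polynomial in $1/\eta$ of degree exactly $j$, so $\xi$ is
  injective. Define $\tau\colon B\to A$ by
  $\tau(b_j)=e_{j+1}+\alpha_je_0$. Then
  $\xi\circ(\sigma+q\tau)=\xi/\eta$ on $B$, so $\xi$ maps the core
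  into $\bigcap_t\eta^t\Z_p=0$.
\end{proof}

For a group $X$, let $\sqrt{X'}$ be the intersection of the kernels of
all homomorphisms $X\to\Q$; it is the preimage of the torsion of
$X/X'$. Let $G$ be finitely generated, and let $\Phi$ be a weakly
core-free fold. After restricting $\Phi$, we may assume that its domain
is a power of a finite-index normal subgroup $H\triangleleft G$.

The finite group $G/H$ acts on the finite-dimensional space
$\operatorname{Hom}(H,\Q)$. This space is the direct sum of its fixed
subspace and of
\[W=\Big\{\nu:\sum_{g\in G/H}\nu(h^g)=0\text{ for all }h\in H\Big\}.\]
Fixed homomorphisms extend to $G$, by the transfer. Let
$\nu_1,\dots,\nu_r$ be a basis of $W$ consisting of integer-valued
maps. By the definition of $W$,
\begin{equation}\label{eq:moved}
  \text{if }\nu_i(h)\ne0,\text{ then }\nu_i([h,g])\ne0\text{ for some }g\in G.
\end{equation}
Choose $a_i\in H$ and $g_i\in G$ with $c_i=\nu_i([a_i,g_i])\ne0$, and
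a positive integer $\ell$ exceeding all $|c_i|$. Choose a finite-index
subgroup $H_1\le H$ with $H_1\cap\sqrt{H'}=H'$ and
$\nu_i(H_1)\subseteq\ell\Z$ for all $i$. Then
\begin{equation}\label{eq:derived}
  H_1\cap\sqrt{G'}\cap\ker\nu_1\cap\dots\cap\ker\nu_r\le H'.
\end{equation}

Replace $\Phi$ by the direct product of $r+1$ copies of itself. This
does not change $H$, nor therefore $r$. After reordering coordinates,
we have a weakly core-free fold $\Phi\colon H^d\to G^d$ whose image is
trivial in coordinates $1,\dots,r$ and in the further coordinate
$d$. Let $f_0=\dot\Phi$, with domain
$D=H^d\times G^{(\omega)}\le\dot G$. For $x\in D$, let $\bar\nu_i(x)$
be the sum of the values of $\nu_i$ on the $d$ head coordinates of
$x$. The first correction is the homomorphism
\[f_1\colon H_1^d\times G^{(\omega)}\to\dot G,\qquad
  f_1(x)=f_0(x)\cdot\big(a_1^{\bar\nu_1(x)/\ell},\dots,a_r^{\bar\nu_r(x)/\ell},1,1,\dots\big).\]

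The image of the centre $Z(G)$ in the free abelian group $G/\sqrt{G'}$
has finite index in a direct summand $\Z^b$. Let $\pi\colon G\to\Z^b$
be a projection onto this summand. Then
$Z(G)\cap\ker\pi\le\sqrt{G'}$, and there are $q\ge1$ and a
homomorphism $s\colon\Z^b\to Z(G)$ such that $\pi s$ is multiplication
by $q$. Applying these maps in every coordinate, we get
$\pi\colon\dot G\to A$ and $s\colon A\to Z(\dot G)$, where
$A=(\Z^b)^d\times(\Z^b)^{(\omega)}$. Define $\sigma\colon A\to A$ by
$\sigma(x;y_0,y_1,\dots)=(0;y_1,y_2,\dots)$. Take $\tau$ from
Lemma~\ref{lem:padic}, or $\tau=0$ if $b=0$.

The homomorphism $\rho=\pi f_1-\sigma\pi$ takes its values in the
finitely generated group $(\Z^b)^d$, so its values on a suitable
finite-index subgroup are divisible by $q$. Therefore
\[f(x)=f_1(x)\cdot s\big(\tau\pi(x)-\rho(x)/q\big)\]
defines a virtual endomorphism of $\dot G$. Let $K$ be its core; we
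show that $K=1$.

First, $\pi f=(\sigma+q\tau)\pi$, so $\pi(K)=0$.

Next, suppose that $\bar\nu_i(K)\ne0$, and choose $x\in K$ with
$\mu=\bar\nu_i(x)$ positive and minimal. The $i$th coordinate of
$f(x)$ is $a_i^{\mu/\ell}$ times a central element. The commutator of
$f(x)$ with $g_i$, placed in coordinate $i$, is an element of $K$ on
which $\bar\nu_i$ takes the value $c_i\mu/\ell$. This is non-zero and
smaller than $\mu$ in absolute value, a contradiction. So
$\bar\nu_i(K)=0$. Taking commutators in a single coordinate and
using~\eqref{eq:moved}, we see that every $\nu_i$ vanishes on every
head coordinate of every element of $K$.

Now put $K_1=K\cap\sqrt{\dot G'}$. By~\eqref{eq:derived}, the head
coordinates of its elements lie in $H'$. Hence $K_1\le\sqrt{D'}$ and
$f_0(K_1)\le\sqrt{\dot G'}\le\ker\pi$. On $K_1$ we thus have $f_1=f_0$
and $\pi=\rho=0$, so $f=f_0$. It follows that $K_1$ is $f_0$-stable.
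Its intersection with the head lies in $(H^d)'$, so $K_1=1$ by
Lemma~\ref{lem:shift}.

Finally $[K,\dot G]\le K_1=1$, so
$K\le Z(\dot G)\cap\ker\pi\le\sqrt{\dot G'}$, and $K=K_1=1$.\qed

\section{Proof of the second part of Theorem~\ref{thm:main}, existence of a fold}

Let $G$ be finitely generated and narrow, and let
$\dot G=G^{(\omega)}$ be self-similar. We may assume that $G$ is
non-abelian, since otherwise the trivial map $G\to G$ is a weakly
core-free fold. We write $G_j$ for the $j$th factor of $\dot G$, and
$G^{(I)}$ for the subgroup supported on $I\subseteq\omega$.

We first arrange that the domain of the virtual endomorphism
constrains only finitely many coordinates.

\begin{lem}\label{lem:straight}
  There is a decomposition $\dot G=\Gamma\times M$, with $M=G^{(I)}$
  and $\Gamma=G^{\omega\setminus I}$ for a proper cofinite subset
  $I\subset\omega$, and there is a weakly core-free virtual
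  endomorphism $f\colon L\times M\to\dot G$ with $L\le\Gamma$.
\end{lem}
\begin{proof}
  Let $\dot f\colon\dot H\to\dot G$ be core-free. We may assume that
  $\dot H$ is normal, with quotient $Q$ of order $e$. Call the
  homomorphism $G\cong G_j\to Q$ the \emph{type} of $j$. There are
  finitely many types, so the set $I$ of those $j\ge1$ whose type
  occurs infinitely often is cofinite. Put $L=\dot H\cap\Gamma$.

  For $j\in I$ the image of $G_j$ in $Q$ commutes with itself, so
  $G_j'\le\dot H$. If $S$ is a set of $e$ indices of the same type,
  then the diagonal embedding $\Delta_S\colon G\to G^S$ takes its
  values in $\dot H$.

  Fix $i\in\omega$, and let $\psi_i\colon\dot H\to G$ be the $i$th
  coordinate of $\dot f$. There is a finite set
  $E_i\supseteq\omega\setminus I$ such that
  $\psi_i(\dot H\cap G^{(\omega\setminus E_i)})$ is abelian. Otherwise
  we could choose infinitely many pairs in $\dot H$ with non-commuting
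  images, each pair supported away from the previous ones, and $G$
  would not be narrow.

  Given $j\notin E_i$, choose two sets $S_1,S_2$ as above, disjoint
  from $E_i$, with $S_1\cap S_2=\{j\}$. The commutators
  $[\Delta_{S_1}(a),\Delta_{S_2}(b)]$ generate $G_j'$, so
  $\psi_i(G_j')=1$. For $j\in E_i\cap I$, choose pairwise disjoint
  sets $S(j)$ as above with $S(j)\cap E_i=\{j\}$. For $j\in I$ define
  $f_{ij}\colon G\to G$ by
  \[f_{ij}=\psi_i\Delta_{S(j)}\text{ if }\psi_i(G_j')\ne1,\qquad
    f_{ij}=1\text{ otherwise}.\]
  Then $f_{ij}$ agrees with $\psi_i$ on $G_j'$. For fixed $i$, the
  images of the $f_{ij}$ commute with each other and with
  $\psi_i(L)$. For fixed $j$, almost all $f_{ij}$ are trivial, because
  $G_j'$ lies in the finitely generated group $G_j\cap\dot H$. Hence
  \[f\big(x,(g_j)_{j\in I}\big)=\Big(\psi_i(x)\prod_{j\in I}f_{ij}(g_j)\Big)_{i\in\omega}\]
  is a homomorphism $L\times M\to\dot G$. It agrees with $\dot f$ on
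  $L'\times M'$, so it is weakly core-free.
\end{proof}

We fix such an $f$, and put $D=L\times M$.

\begin{lem}\label{lem:kernel}
  A subgroup of $D'\cap\ker f$ that is normalized by $\Gamma$ is trivial.
\end{lem}
\begin{proof}
  Its normal closure in $\dot G$ is generated by its conjugates under
  $M\le D$. This closure therefore lies in $D'\cap\ker f$, and is
  $f$-stable.
\end{proof}

The next lemma says that, unless they leave $D'$, the successive
images of an element of $D'$ end up in a fixed finite set of
coordinates.

\begin{lem}\label{lem:filtration}
  There are a finite set $E\subset I$ and normal subgroups
  $N_j^s\le G'$ of $G$, for $j\in I$ and $s\in\Z$, non-decreasing in
  $s$ and constant for $s\le0$, such that
  \begin{enumerate}
  \item for each $j$ we have $N_j^s=G'$ for large $s$;
  \item $N_j^0=1$ for $j\notin E$;
  \item the groups $N^s=\Gamma\times\bigoplus_{j\in I}N_j^s$ satisfy
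    $f(N^s\cap D')\le N^{s-1}$.
  \end{enumerate}
\end{lem}
\begin{proof}
  Regard $\Gamma$ as a single factor of $\dot G$, indexed by a symbol
  $*$; the corresponding factor of $D$ is $L$. For
  $i,j\in I\cup\{*\}$, let $f_{ij}$ be the component of $f$ from the
  $j$th factor of $D$ to the $i$th factor of $\dot G$. A \emph{path}
  of length $t\ge0$ is a word $p=i_0i_1\cdots i_t$ over $I\cup\{*\}$
  with $i_1,\dots,i_{t-1}\in I$. Its \emph{target} is $i_0$ and its
  \emph{source} is $i_t$. Put $f_p=f_{i_0i_1}\cdots f_{i_{t-1}i_t}$,
  the identity if $t=0$. Call $p$ \emph{essential} if $f_p$ has
  non-abelian image. Subwords of essential paths are essential, so the
  essential paths with a given target form a rooted tree under the
  prefix order.

  Suppose that two paths have the same target, and that neither is a
  prefix of the other. After their common prefix they continue with
  distinct letters, which index commuting factors of $D$. Their images
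  therefore commute. Now $G$ is narrow, and so is its finite power
  $\Gamma$; hence our trees have no infinite antichain. Such a tree is
  locally finite. It also has only finitely many branching vertices,
  since otherwise K\"onig's lemma would give a ray through infinitely
  many of them, and the children off that ray would form an infinite
  antichain. Each of our trees is thus a union of finitely many
  maximal chains. We call them \emph{branches}, and view them as
  finite or infinite words.

  Consider a branch with target $*$. If a letter $j$ occurs in it
  infinitely often, then its suffixes beginning with $j$ are branches
  with target $j$. Two of these coincide, so the branch is eventually
  periodic. Let $E$ be the set of letters of $I$ occurring in those
  branches with target $*$ that use only finitely many distinct
  letters. Then $E$ is finite. Each remaining branch with target $*$
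  is infinite, contains $*$ only at its start, and contains each
  letter finitely often.

  We claim that every essential path $p$ with target $i\in I$ is a
  subword of a branch with target $*$. Write the restriction of $f$ to
  $M$ as $(\gamma,\delta)\colon M\to\Gamma\times M$. The subgroup
  $M'\cap\bigcap_{t\ge0}\ker(\gamma\delta^t)$ of $D'$ is $f$-stable,
  hence trivial. Let $u\ne1$ lie in the derived subgroup of the image
  of $f_p$, so $u\in G_i'$. Then $\gamma\delta^t(u)\ne1$ for some
  $t$. This element is the product of the $f_{p'}(u)$ over the paths
  $p'$ of length $t+1$ with source $i$ and target $*$. So
  $f_{p'}(u)\ne1$ for one of them, and the concatenation of $p'$ and
  $p$ along $i$ is essential. This proves the claim.

  Consequently, an essential path with target in $I\setminus E$ has its
  source in $I$, and its length is bounded in terms of its source. Put
  \[N_j^s=G'\cap\bigcap_p\ker f_p,\]
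  where $p$ runs over the paths of length at least $s$ with source $j$
  and target in $I\setminus E$. The bound on lengths gives~(1), and the
  paths of length $0$ give~(2). Concatenation gives
  $f_{ij}(N_j^s)\le N_i^{s-1}$ for $i,j\in I$. Also
  $f_{i*}(L')\le N_i^0$, since no path with source $*$ and target in
  $I\setminus E$ is essential. These two inclusions give~(3).
\end{proof}

We now build the fold. It applies $f$ repeatedly, supplying at each
step a fresh value for finitely many coordinates and recording their
new value. Write $\dot G=X\times Y$ and $D=X_0\times Y$, where
\[X=\Gamma\times G^E\cong G^d,\qquad X_0=L\times G^E,\qquad Y=G^{(I\setminus E)}.\]
Each $N^s$ is the product of its intersections with $X$ and $Y$, and
$N^0\cap Y=1$. Choose, in this order, an integer $R\ge1$ with
$X'\le N^R$, a set $J\subset I\setminus E$ of cardinality $dR+1$, and
an integer $k\ge1$ with $(G^J)'\le N^k$. Identify $G^J$ with
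$X^R\times G$, and put
\[P=X^k\times G^J=X^{k+R}\times G,\qquad\Lambda=X_0^k\times G^J.\]
For $a=(v_1,\dots,v_k,u_1)\in\Lambda$, with $u_1\in G^J\le Y$, put
$v_c=1$ for $c>k$. Define $y_c\in X$ and $u_{c+1}\in Y$ recursively,
and then $\Phi(a)\in P$, by
\[(y_c,u_{c+1})=f(v_c,u_c)\quad(c\ge1),\qquad
  \Phi(a)=(y_1,\dots,y_{k+R},1).\]
All $v_c,u_c,y_c$ depend homomorphically on $a$, so
$\Phi\colon\Lambda\to P$ is a fold. It remains to show that it is
weakly core-free.

For $m\in\Z$, consider the normal subgroup
\[P_m=\{(v_1,\dots,v_k,u_1)\in P:v_c\in N^{m-c}\text{ for }1\le c\le k,\ u_1\in N^{m-1}\}.\]
We have $P_0=P_1$ and $P'\le P_{k+R}$. Let $a\in P_m\cap\Lambda'$. Then
$(v_c,u_c)\in D'$ for all $c$, and Lemma~\ref{lem:filtration}(3) gives
by induction
\begin{equation}\label{eq:levels}
  u_c\in N^{m-c},\quad y_c\in N^{m-c-1};\qquad\text{in particular }u_c=1\text{ for }c\ge m.
\end{equation}
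The component $(y_{k+1},\dots,y_{k+R},1)$ of $\Phi(a)$ lies in
$(G^J)'\le N^k$. It thus lies in $N^{m-2}$ if $m\ge k+2$. If
$m\le k+1$ it is trivial, because $u_{k+1}=1$. Hence
\begin{equation}\label{eq:lower}
  \Phi(P_m\cap\Lambda')\le P_{m-1}.
\end{equation}

Let $K\le\Lambda'$ be $\Phi$-stable. We show by induction on $m\ge1$
that $K_m=K\cap P_m$ is trivial; this suffices, since $K=K_{k+R}$.

The group $K_1$ is $\Phi$-stable by~\eqref{eq:lower}. On it all $u_c$
are trivial, so $\Phi$ applies $f$ to each $v_c$ separately. The
projection of $K_1$ to any of the $k$ factors $X$ is thus an
$f$-stable subgroup of $D'$. So $K_1=1$.

Suppose that $K_{m-1}=1$. By~\eqref{eq:lower} we have $\Phi(K_m)=1$,
so $y_1,\dots,y_{k+R}$ vanish on $K_m$. So does $u_{k+R+1}$,
by~\eqref{eq:levels} and $K\le P_{k+R}$. Assume that $u_{c+1}$
vanishes on $K_m$, for some $c\le k+R$. Then
\[\{(v_c,u_c):a\in K_m\}\le D'\cap\ker f.\]
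This subgroup is normalized by $\Gamma$. Indeed, for $c>k$ it lies in
$Y$. For $c\le k$, conjugating $a$ by an element of $\Gamma$ placed in
the $c$th factor $X$ conjugates $v_c$; it does not affect $u_c$, which
depends only on $u_1,v_1,\dots,v_{c-1}$. By Lemma~\ref{lem:kernel},
$v_c$ and $u_c$ vanish on $K_m$. Descending to $c=1$, we obtain
$K_m=1$. This completes the proof of Theorem~\ref{thm:main}.\qed

\section{Proof of Theorem~\ref{thm:classes}, obstructions to folding}\label{ss:nofold}

If $L\le G$ is abelian of finite index, then the trivial map $L\to G$
is a weakly core-free fold, with $n=0$. This proves~(1). It also
proves the ``if'' parts of~(2)--(4), since a finitely generated group
with finite derived subgroup is virtually abelian.

The groups in~(2)--(4) are narrow. Indeed, let $S_1,\dots,S_w$ be
pairwise commuting non-abelian groups of $d\times d$ matrices. The
centralizers of $S_1\cdots S_i$ in the matrix algebra strictly
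decrease with $i$, so $w\le d^2$. This covers linear groups, and with
them finitely generated nilpotent groups. In a hyperbolic group,
infinite subgroups contain elements of infinite order, and these have
virtually cyclic centralizers~\cite[Chapter~8]{ghys-harpe}. So a
subgroup commuting with an infinite subgroup is virtually cyclic,
hence linear. Splitting an infinite commuting family of non-abelian
subgroups into two infinite halves now gives a contradiction.

By Theorem~\ref{thm:main}, it remains to exclude weakly core-free
folds. Suppose that $\Phi\colon L\to G^n$ is one, and put
$P=G^{n+1}$. We may assume that $L=H^{n+1}$ with $H\triangleleft G$.
We use only the following consequence of the definition:
\begin{equation}\label{eq:nonormal}
  L'\cap\ker\Phi\text{ contains no non-trivial normal subgroup of }P.
\end{equation}
We derive a contradiction in four cases; $\gamma_c$ denotes the terms
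of the lower central series.

\medskip\noindent\emph{Case 1: $G$ is hyperbolic and not virtually
  cyclic.} In each of the $n$ target coordinates, at most one of the
$n+1$ factors $H$ has an image that is not virtually cyclic. So some
factor has virtually abelian image under $\Phi$. In that factor,
$\Phi$ kills $H_1'$ for some finite-index subgroup $H_1\le H$ that is
normal in $G$. Since $H_1'\ne1$, this contradicts~\eqref{eq:nonormal}.

\medskip\noindent\emph{Case 2: $G$ is nilpotent and $G'$ is infinite.}
Let $c\ge2$ be maximal with $\gamma_c(G)$ infinite, and let $h\ge1$ be
the Hirsch length of $\gamma_c(G)$. The group $\gamma_c(L)\le L'$ has
finite index in $\gamma_c(P)$, so it has Hirsch length $(n+1)h$. It is
mapped into $\gamma_c(G^n)$, of Hirsch length $nh$. So $\Phi$ kills
some $z\in\gamma_c(L)$ of infinite order. The subgroup
$\langle z\rangle\gamma_{c+1}(P)$ is normal in $P$ and contains
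$\langle z\rangle$ with finite index. For a suitable $e\ge1$, the
$e$th powers of its elements generate a non-trivial subgroup of
$\langle z\rangle$. That subgroup is normal in $P$,
contradicting~\eqref{eq:nonormal}.

\medskip\noindent\emph{Case 3: $G'$ is nilpotent and $G$ is not
  virtually nilpotent.} Among the nilpotent subgroups $Y\ge G'$, choose
one for which the torsion-free rank $r$ of $G/Y$ is minimal; then
$r\ge1$. Put $E=\Phi^{-1}(Y^n)(P'\cap L)$. It is normal in $P$,
because $[E,P]\le P'\cap L$. Its image is a product of two nilpotent
normal subgroups of $\Phi(L)$, hence is nilpotent by Fitting's
theorem. For large $c$ we thus have $\gamma_c(E)\le L'\cap\ker\Phi$,
so $E$ is nilpotent by~\eqref{eq:nonormal}. Then $EP'$ is nilpotent
too. Its $n+1$ projections are nilpotent and contain $G'$, so $P/EP'$
has rank at least $(n+1)r$. But its finite-index subgroup $LP'/EP'$ is
a quotient of $L/\Phi^{-1}(Y^n)$, which embeds in $(G/Y)^n$ and has
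rank at most $nr$.

\medskip\noindent\emph{Case 4: $G$ is linear and not solvable, with
  connected Zariski closure.} Let $N_1,\dots,N_t$ be the conjugates in
$P$ of $N=\ker\Phi$. They are normal in $L$, and
$L'\cap N_1\cap\dots\cap N_t=1$ by~\eqref{eq:nonormal}. Hence
$[L,N_1,\dots,N_t]=1$. By connectedness $L$ is Zariski dense in $P$,
so the closure of $N$ is normalized by $P$, and all $N_i$ have the
same closure. Passing to closures in the last identity shows that $N$
is nilpotent.

Call a group \emph{big} if it is not virtually solvable. By
connectedness $G$ is big. Let $w$ be the maximal size of a family of
pairwise commuting big subgroups of $G$; we saw above that $w$ is
finite. The group $L$ contains $(n+1)w$ pairwise commuting big
subgroups. Their images under $\Phi$ are big because $N$ is nilpotent,
so each has a big projection to one of the $n$ target
coordinates. Some coordinate then receives more than $w$ of them, a
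contradiction.

\medskip Cases~1 and~2 prove~(4) and~(3). For~(2), let $G$ be
non-abelian with connected closure. Its finite-index subgroups are
dense, so $G$ is not virtually abelian, and it is virtually nilpotent
only if it is nilpotent. If $G$ is nilpotent, Case~2 applies. If it is
solvable but not nilpotent, then $G'$ is nilpotent by the Lie--Kolchin
theorem and Case~3 applies. Otherwise Case~4 applies.\qed

\section{Proof of Theorem~\ref{thm:abelian}, abelian groups}

We write abelian groups additively. Let $f\colon H\to A$ be core-free
of index $m$; this means that $0$ is the only element on which all
iterates of $f$ are defined. Brunner and Sidki~\cite{brunner-sidki}
studied such groups by embedding them in modules over a power series
ring, and we use the following form of their idea.

Let $A((z))$ be the group of formal Laurent series with coefficients
in $A$, let $f$ act coefficientwise on $H((z))$, and consider the
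$\Z((z))$-module
\[\mathcal A=A((z))\big/(1-zf)H((z)).\]
The natural map $A\to\mathcal A$ is injective. Indeed, if
$a=(1-zf)\sum h_tz^t$, then $h_t=0$ for $t<0$, $h_0=a$ and
$h_t=f(h_{t-1})$ for $t>0$; so all iterates of $f$ are defined on $a$.
We identify $A$ with its image, so that $h=zf(h)$ for $h\in H$.

\begin{proof}[Proof of~(1)]
  For $\alpha=(\alpha_1,\alpha_2,\dots)$ with $\alpha_j\in\{0,1\}$,
  define a virtual endomorphism of $A^{(\omega)}$ of index $m$ by
  \[f_\alpha(a_0,a_1,\dots)=\Big(f(a_0)+\sum_{j\ge1}\alpha_ja_j,\ f(a_0),\ a_1,\ a_2,\dots\Big),\qquad a_0\in H.\]
  For $A=\Z$ this is the formula of~\cite[\S4]{bartholdi-sidki}. We
  show that each $a\ne0$ lies in the core of only finitely many
  $f_\alpha$. Since $\#A^{(\omega)}<2^{\aleph_0}$, some $f_\alpha$ is
  then core-free.

  Let $\zeta=\zeta_\alpha\in z+z^2\Z[[z]]$ be the solution of
  $z=\zeta+\sum_{j\ge1}\alpha_j\zeta^{j+1}$, and put
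  $c_j=\alpha_j\zeta+\alpha_{j+1}\zeta^2+\cdots$. Then
  \begin{equation}\label{eq:cj}
    c_1=z\zeta^{-1}-1,\qquad c_{j+1}=c_j\zeta^{-1}-\alpha_j.
  \end{equation}
  Put $\xi(a)=a_0+\sum_{j\ge1}c_ja_j\in A[[z]]$. From~\eqref{eq:cj} we
  get $\xi(a)-\zeta\xi(f_\alpha a)=(1-zf)a_0$ whenever $a_0\in H$. If
  $a$ is in the core, iteration gives
  $\xi(a)=(1-zf)\sum_{t\ge0}\zeta^t(f_\alpha^ta)_0$, so $\xi(a)=0$ in
  $\mathcal A$.

  Let $a_d$ be the last non-zero entry of $a$. If $d=0$, then
  $\xi(a)=a_0\ne0$. Otherwise~\eqref{eq:cj} expresses $\xi(a)$ as a
  polynomial in $\zeta^{-1}$ of degree $d$, with coefficients in
  $\mathcal A$ and leading coefficient $za_d\ne0$. This polynomial
  depends only on $a$ and $\alpha_1,\dots,\alpha_{d-1}$. If $\alpha$
  and $\beta$ first differ at index $j$, then
  $\zeta_\alpha-\zeta_\beta=\pm z^{j+1}+\cdots$, so
  $\zeta_\alpha^{-1}-\zeta_\beta^{-1}$ is a unit of $\Z((z))$. By
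  Vandermonde's determinant, the polynomial vanishes at no more than
  $d$ of the points $\zeta_\alpha^{-1}$. Thus $a$ lies in the core of
  at most $d2^{d-1}$ of the $f_\alpha$.
\end{proof}

Let $T$ be a transversal of $H$. Translating $T$ does not change the
states, so we assume $0\in T$. For $a\in A$ put $a^{(0)}=a$,
$t_i=\overline{a^{(i)}}$ and $a^{(i+1)}=f(a^{(i)}-t_i)$. The $a^{(i)}$
are states of $a$, and $a-\sum t_iz^i=(1-zf)\sum(a^{(i)}-t_i)z^i$. So
\begin{equation}\label{eq:digits}
  a=\sum_{i\ge0}t_iz^i\quad\text{in }\mathcal A.
\end{equation}

\begin{lem}\label{lem:finiterank}
  For some $e\ge1$, the group $eA$ embeds in a finitely generated
  module over $\mathcal O=\prod_{p\mid m}\Z_p$.
\end{lem}
\begin{proof}
  By~\eqref{eq:digits}, $A$ lies in the $\Z[[z]]$-submodule
  $\mathcal B$ of $\mathcal A$ generated by $T$. For $t\in T$ we have
  $mt=zf(mt)\in z\mathcal B$. The determinant of these $m$ relations
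  is a series $\chi\in\Z[[z]]$ with $\chi(0)=m^m$ that annihilates
  $\mathcal B$. The ring $\Z[[z]]/(\chi)$ is $z$-adically complete,
  and its quotient by $z^k$ has order $m^{mk}$. It is therefore
  isomorphic to $\prod_{p\mid m}\Z_p[[z]]/(\chi)$. By Weierstrass
  preparation, $\chi$ is in $\Z_p[[z]]$ the product of a power
  $p^{\mu_p}$, a unit and a monic polynomial. For $e=\prod p^{\mu_p}$,
  the module $e\mathcal B$ is thus finitely generated over $\mathcal O$.
\end{proof}

\begin{proof}[Proof of~(2)]
  Both groups are torsion-free. By Lemma~\ref{lem:finiterank}, it
  suffices to show that neither embeds in a finitely generated
  $\mathcal O$-module $B$, for any $m$.

  The group $\Z_p^{(\omega)}$ is divisible by all primes other than
  $p$. A homomorphism from it to $B$ therefore lands in the
  $p$-component. It is $\Z_p$-linear because that component is
  $p$-adically separated, and so it cannot be injective.

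  Now let $\iota\colon\Z^\omega\to B$ be a homomorphism, let $x_j$ be
  the image of the $j$th unit vector, and let $B_N$ be the submodule
  generated by the $x_j$ with $j\ge N$. The ranks of the components of
  $B_N$ are constant from some $N_0$ on, so $B_N$ has finite index in
  $B_{N_0}$ for all $N\ge N_0$. Choose $N_0+1=N_1<N_2<\cdots$ such
  that, for $t\ge1$, the $x_j$ with $N_t\le j<N_{t+1}$ generate
  $B_{N_t}$. We construct $a\in\Z^\omega$ such that
  \[\sum_{j<N_t}a_jx_j\in m^tB_{N_t}\quad\text{and}\quad
    m^t\mid a_j\text{ for }j\ge N_t\qquad(t\ge1).\]
  Put $a_j=0$ for $j<N_0$, and choose $a_{N_0}\ne0$ with
  $a_{N_0}x_{N_0}\in mB_{N_1}$. The finite module
  $m^tB_{N_t}/m^{t+1}B_{N_{t+1}}$ is generated as a group by the
  $m^tx_j$ with $N_t\le j<N_{t+1}$. Given the sum condition for $t$,
  we may therefore choose the corresponding $a_j\in m^t\Z$ so that it
  holds for $t+1$. The two conditions give
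  $\iota(a)\in\bigcap_tm^tB=0$, while $a\ne0$.
\end{proof}

\begin{proof}[Proof of~(3)]
  We first show that an abelian group $A$ with a faithful finite-state
  self-similar action is countable and has finite torsion-free rank.
  The expansions~\eqref{eq:digits} are eventually periodic, so $A$ is
  countable, and each $a\in A$ satisfies $(1-z^k)a\in\Z[z]T$ for some
  $k\ge1$. In particular $(1-z^k)mt\in z\Z[z]T$ for all $t\in T$ and
  a common $k$. The determinant of these relations is a non-zero
  polynomial annihilating $T$. So $U=\Q\otimes\Z[z]T$ is a
  finite-dimensional subspace of $\Q\otimes\mathcal A$. Each $1-z^k$
  is invertible on $\Q\otimes\mathcal A$, hence bijective on
  $U$. Therefore $\Q\otimes A\subseteq U$.

  Now suppose that $A^{(\omega)}$ has such an action. By the above,
  $A$ is countable and torsion. A finitely generated
  $\mathcal O$-module has finite torsion subgroup, so
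  Lemma~\ref{lem:finiterank} shows that $(eA)^{(\omega)}$ is finite
  for some $e\ge1$. Thus $eA=0$.

  Conversely, a countable abelian group $A$ of finite exponent is a
  direct sum of cyclic groups, so $A^{(\omega)}\cong Q^{(\omega)}$ for
  a finite group $Q$. The shift
  $(0,q_1,q_2,\dots)\mapsto(q_1,q_2,\dots)$ is core-free, and is
  finite-state with the first factor as transversal.
\end{proof}

\section{Yapa}\label{ss:yapa}

We end by showing what happens without narrowness. Let $\Gr$ be the
first Grigorchuk group. It is a finitely generated $2$-group with
trivial centre, and is regular branch on the binary
tree~\cite[Chapter~VIII]{harpe}.

\begin{prop}\label{prop:wide}
  Let $R$ be a countable group that is residually a finite
  $2$-group. Then $(R\times\Gr)^{(\omega)}$ is self-similar. However,
  for $F$ free of rank three, the self-similar group $F\times\Gr$ has
  no weakly core-free fold.
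\end{prop}
\begin{proof}
  Let $\Gr$ be regular branch over $K$. An involution of $K$, together
  with the copy of $K$ below a vertex that it moves, generates a copy
  of $K\wr C_2$ inside $K$. So $K$ contains all iterated wreath
  products of $C_2$, and hence all finite $2$-groups. The copies of
  $K$ below the vertices $1^j0$ generate $K^{(\omega)}$. Choose normal
  subgroups $R_0\ge R_1\ge\cdots$ of $R$, of $2$-power index and with
  trivial intersection. We obtain a homomorphism
  $\varepsilon\colon R^{(\omega)}\to\Gr$ with kernel $\bigoplus_jR_j$.

  By Proposition~\ref{prop:branch}, $\Gr$ has a core-free fold. Apply
  Lemma~\ref{lem:shift} to the product of two copies of it. This gives
  a core-free virtual endomorphism $g$ of $\Gr^{(\omega)}$ whose image
  is trivial in one coordinate. Let $\varepsilon$ take its values in
  that coordinate, and define a virtual endomorphism of
  $R^{(\omega)}\times\Gr^{(\omega)}$ by
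  \[f(x,y)=\big((1,x_0,x_1,\dots),\ g(y)\varepsilon(x)\big).\]
  Its core meets $\Gr^{(\omega)}$ trivially, so it centralizes
  $\Gr^{(\omega)}$ and lies in $R^{(\omega)}$. If $x$ is in the core,
  then $\varepsilon$ kills all its shifts. Thus $x_j\in R_{j+t}$ for
  all $j,t\ge0$, and $x=1$.

  Now let $\Phi$ be a fold of $F\times\Gr$, which we may take to be
  defined on a normal subgroup $L$. Two non-abelian subgroups of $F$
  never commute. So one of the $n+1$ factors $F$ meets $L$ in a
  subgroup $F_1$ whose image in $F^n$ is abelian. Then
  $\Phi(F_1')\le\Gr^n$ is torsion, so $N=F_1'\cap\ker\Phi$ is
  non-trivial. The finitely many conjugates of $N$ are non-trivial
  normal subgroups of the non-abelian free group $F_1$. Their
  intersection is therefore non-trivial, and~\eqref{eq:nonormal} fails.
\end{proof}

Free groups are residually finite $2$-groups, so narrowness cannot be
omitted from Theorem~\ref{thm:main}. Moreover, there are uncountably
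many finitely generated groups $R$ as in the
proposition~\cite{grigorchuk}. A countable group has only countably
many finitely generated subgroups, so the groups $R\times\Gr$ fall
into uncountably many isomorphism classes.

By contrast, only countably many finitely generated groups $P$ have a
weakly core-free virtual endomorphism $\Phi\colon L\to P$. Indeed,
write $P=\widetilde P/N$ with $\widetilde P$ free of finite rank. Let
$\widetilde L$ and $U$ be the preimages of $L$ and $L'$, and lift
$\Phi$ to $\widetilde\Phi\colon\widetilde L\to\widetilde P$. Then $N$
is the largest $\widetilde\Phi$-stable subgroup of $U$. Since
$\widetilde L'\le U\le\widetilde L$, there are only countably many
choices of $(\widetilde P,\widetilde L,\widetilde\Phi,U)$. Hence only
countably many finitely generated groups are self-similar or have a
weakly core-free fold. The converse of Question~\ref{question:main}
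therefore fails as well: there are finitely generated groups $G$ such
that $G^{(\omega)}$ is self-similar and $G$ is not.

\end{document}
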